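\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sM}{\mathsf M}
\newcommand{\vs}{\varsigma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Oscillations and Chaos with Unimodal Frequencies]{Oscillations and Chaos in the Kuramoto--Sakaguchi Model with Unimodal Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kuramoto--Sakaguchi equation describes a continuum of globally coupled phase oscillators. In the classical picture, a unimodal frequency density leads to incoherence or to a uniformly rotating, partially locked state. We prove that this picture can fail as soon as reflection symmetry is broken. For every nonzero phase lag in $(-\pi/2,\pi/2)$, each continuous even unimodal density is a limit of analytic even unimodal densities for which an open set of solutions oscillates forever, with any prescribed number of frequencies. It is also a limit of such densities for which the dynamics has positive topological entropy. The same holds without phase lag among unimodal densities that need not be even.
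\end{abstract}

\maketitle

\section{Introduction}

The model of Kuramoto \cite{Ku}, with the phase lag $\alpha\in(-\pi/2,\pi/2)$ of Sakaguchi and Kuramoto \cite{SK}, is
\[
\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j-\alpha),\qquad K>0.
\]
Its mean-field limit \cite{La} is the globally well-posed equation
\begin{equation}\label{KS}
\partial_tf+\partial_\theta\big((\omega+2\Im(qe^{-i\theta}))f\big)=0,\qquad
cq=r:=\iint e^{i\theta}f\,d\theta d\omega,
\end{equation}
with $c:=2e^{i\alpha}/K$. The frequency density $g(\omega)=\int f\,d\theta$ is conserved, and the modulus of the order parameter $r$ measures synchrony.

For $\alpha=0$ and $g$ even and unimodal, Kuramoto predicted that $|r(t)|$ settles to a constant; see \cite{St}. Local stability of incoherence and of the partially locked state is proved in \cite{Di,FGG,DFG} and reviewed in \cite{DF}. With a phase lag, Omel'chenko and Wolfrum \cite{OW1,OW2} found that unimodal densities can have unusual branches of uniformly rotating states, including multistable ones. Asymmetric densities are studied in \cite{BU,TIAY}.

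Persistent oscillations of $|r|$, on the other hand, have been tied to several peaks in $g$, both in the symmetric case \cite{Ma} and in the asymmetric one \cite{TIAY}. The question of macroscopic chaos is traced back to Kuramoto in \cite{SB}. Chaos has been observed numerically with time-periodic coupling \cite{SB} and with several populations \cite{BPM}. This leads to two questions about a single population with constant coupling:
\begin{quote}
\begin{itemize}
\item Does unimodality of $g$ force $|r(t)|$ to converge?
\item Does it at least exclude chaos?
\end{itemize}
\end{quote}
We answer both in the negative, for every value of $\alpha$. We are not aware of an earlier proof of either phenomenon for a unimodal density.

\subsection*{Notation.}
We write $\C_+=\{\Im\omega>0\}$, $\tilde F(\lambda)=\overline{F(\bar\lambda)}$ and $\sigma[F]=\int F\,d\sigma$. A density is unimodal if it is nondecreasing to the left of some point and nonincreasing to its right. By Galilean invariance we put this point at $0$.

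Throughout, we fix $\alpha\in(-\pi/2,\pi/2)$, a continuous unimodal probability density $g_0$, and $\varepsilon>0$. An \emph{$\varepsilon$-approximation} is a real-analytic, strictly unimodal probability density $g$ such that
\[
\|g-g_0\|_{L^1}+\|g-g_0\|_{L^\infty}<\varepsilon,\qquad
g\text{ is even if $g_0$ is even and }\alpha\ne0 .
\]
Multiplying $f$ and $c$ by the same positive number preserves \eqref{KS}, so we normalize densities only at the end.

\subsection*{Main results and outline of the paper.}
Our first result, Theorem \ref{T-tori}, gives for every $n$ an $\varepsilon$-approximation and a coupling $K$ for which the dynamics has an attracting invariant $(n+1)$-torus. For an $L^1$-open set of initial data, $|r(t)|$ then oscillates with $n$ frequencies. Our second result, Theorem \ref{T-chaos}, gives an $\varepsilon$-approximation and a coupling for which a compact invariant set has positive entropy. The case of an even density with $\alpha=0$, which is Kuramoto's original conjecture, is not decided here.

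The mechanism is as follows. A step of height $1/L$ and width $e^{-L}$ hardly changes $g$, but it changes the Hilbert transform of $g$ by an amount of order one at the step. We take a stable state that locks an interval on one flank of $g$, and put a step just outside each end of this interval. Both steps follow the slope of $g$, so unimodality is kept. Together they create a purely imaginary eigenvalue. Still finer perturbations then prescribe the nonlinear terms of the bifurcation.

Section \ref{S2} sets up the reduction of Ott and Antonsen \cite{OA1,OA2} and the characteristic function, which is that of \cite{OW2,DFG} in different variables. Section \ref{S3} creates the eigenvalues, and Section \ref{S4} adjusts the normal form. The theorems are proved in Sections \ref{S5} and \ref{S6}. The starting density is constructed in the Appendix.

\section{The Model and its Basic Properties}\label{S2}

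\subsection{Frequency densities}
Let $\sigma$ be a finite complex measure carried by a compact set $\Sigma\subset\C_+$. Set
\[
G(\zeta)=\sigma\Big[\frac{i}{\omega-\zeta}\Big]\quad(\Im\zeta\le0),\qquad
g(x)=g_\sigma(x)=\frac1\pi\Re G(x)\quad(x\in\R).
\]
If $\sigma[1]$ is real, then $g$ is analytic and $O(x^{-2})$, and Cauchy's formula gives
\begin{equation}\label{Cauchy}
\int_\R Fg\,d\omega=\sigma[F]\qquad\text{for }F\in H^\infty(\C_+).
\end{equation}
We call $\sigma$ \emph{admissible} if $\sigma[1]$ is real and $-(1+x^2)^2g'(x)/x$ is bounded below by a positive constant. Then $g$ is positive and strictly unimodal.

For a measure $\rho$, let $\rho^s$ be the sum of $\rho$ and the image of $\bar\rho$ under $\omega\mapsto-\bar\omega$. Its mass is real, and its density $g_\rho(x)+g_\rho(-x)$ is even.

\begin{Lem}\label{L-adm}
Let $\sigma$ be admissible, let $I\not\ni0$ be a compact interval, and let $\vs$ be the sign of $g'$ on $I$. Let $\rho_k$ be compactly supported in a fixed bounded subset of $\C_+$ whose closure meets $\R$ only in the interior of $I$. Assume that $\|\rho_k\|\to0$ and that, on $I$,
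\[
g_{\rho_k}\to0\text{ uniformly},\qquad \vs g_{\rho_k}'\ge-\tfrac12\min\nolimits_{I\cup(-I)}|g'| .
\]
Then $\sigma+\rho_k^s$ is admissible for large $k$, and its density tends to $g$ in $L^1\cap L^\infty$.
\end{Lem}

\begin{proof}
Let $h$ be the density of $\rho_k^s$. Since $h$ is even, outside $I\cup(-I)$ both $(1+x^2)|h|$ and $(1+x^2)^2|h'/x|$ are $O(\|\rho_k\|)$. On $I$ we have $h'=g_{\rho_k}'+o(1)$, and $-I$ is treated by symmetry.
\end{proof}

The lemma applies to $\rho=eh^k\delta_{x+ih}$ as $h\to0$, if $x$ is interior to $I$, $e\in\C$ and $k\geq3$. It also applies for $k=2$ if $|e|$ is small. Our starting point is the following density.

\begin{Lem}\label{L-base}
There are an admissible $\sigma$ and a real $\Omega\ne0$ such that $g$ is as close to $g_0$ as we wish in $L^1\cap L^\infty$, is even if $g_0$ is even and $\alpha\neq0$, and
\[
\arg G(\Omega)=\alpha,\qquad \Im G'(\Omega)\ne0,\qquad \Im\frac{G''(\Omega)}{G'(\Omega)}<0 .
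\]
Moreover $G(\zeta)\ne G(\Omega)$ if $\Im\zeta\le0$ and $\zeta\ne\Omega$.
\end{Lem}

The proof is in Appendix \ref{App}. From now on $c=G(\Omega)$, which fixes $K$, and $\vs=\operatorname{sign}g'(\Omega)$. All later changes of $\sigma$ have the form $\rho^s$, so they preserve evenness.

\subsection{The reduced equation}
Consider the differential equation in the real Banach space $X=C(\Sigma;\C)$
\begin{equation}\label{OA}
\dot z=i\omega z+q-\bar qz^2,\qquad q=\sigma[z]/c .
\end{equation}

\begin{Lem}\label{L-red}
Let $\sigma$ be admissible.
\begin{enumerate}
\item For every complete orbit of \eqref{OA} in the unit ball of $X$, there is a measure-valued solution of \eqref{KS} with marginal $g$ and $r=\sigma[z]$.
\item Let $\mathcal A$ be a compact invariant subset of the open unit ball that attracts a neighborhood exponentially. Then there is a nonempty $L^1$-open set of densities with marginal $g$ whose solutions satisfy $r=\sigma[z]+o(1)$ as $t\to\infty$. Here $z(t)$ tends to $\mathcal A$ and solves \eqref{OA} up to an error $o(1)$.
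\end{enumerate}
\end{Lem}

\begin{proof}
Given $q(t)$, let $\Phi_t(\omega,\zeta)$ be the flow of the Riccati equation in \eqref{OA}. For real $\omega$ and $\zeta=e^{i\theta}$ it is the characteristic flow of \eqref{KS}. For $\Im\omega\ge0$ it preserves the closed unit disc, and it is holomorphic in $(\omega,\zeta)$. We have
\[
\Phi_t(\omega,\zeta)-\Phi_t(\omega,\zeta')=(\zeta-\zeta')e^{i\omega t}
\exp\Big(-\int_0^t\bar q\,\big(\Phi_s(\omega,\zeta)+\Phi_s(\omega,\zeta')\big)ds\Big).
\]
After division by $e^{i\omega t}$, this function is bounded on $\C_+$ and has modulus at most $2$ on $\R$. Hence
\begin{equation}\label{contr}
|\Phi_t(\omega,\zeta)-\Phi_t(\omega,\zeta')|\le2e^{-t\Im\omega}.
\end{equation}

(1) Take $q$ from the given orbit. Let $z^T(t,\omega)$ solve the Riccati equation with $z^T(-T,\cdot)=0$. By \eqref{contr}, $z^T(t,\cdot)$ converges on $\C_+$ to a bounded holomorphic extension of $z(t)$. Its boundary values solve the same equation. Let $P_\zeta$ be the Poisson measure of $\zeta$, a Dirac mass if $|\zeta|=1$. Poisson measures are transported by the M\"obius maps $\Phi_t$. By \eqref{Cauchy}, $g(\omega)P_{z(t,\omega)}$ is therefore the required solution.

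(2) Use an orbit in $\mathcal A$ and set $z^*=z^T(0,\cdot)$ with $T$ large. Then $z^*|_\Sigma$ is close to $\mathcal A$, and $f^*=gP_{z^*}$ is a density. Let $f^0$ have marginal $g$. Let $\Phi_t$ be the flow of its solution, and put $z(t,\omega)=\Phi_t(\omega,z^*(\omega))$. By \eqref{Cauchy},
\[
r(t)-\sigma[z(t)]=\iint\big(\Phi_t(\omega,e^{i\theta})-\Phi_t(\omega,0)\big)(f^0-f^*)\,d\theta d\omega .
\]
This is at most $2\|f^0-f^*\|_{L^1}$ in modulus. By \eqref{contr}, the first factor is $e^{i\omega t}$ times a function of norm at most $2$ in $H^\infty(\C_+)$. For large $t$, such a product annihilates any given $L^1$ function whose Fourier transform has compact support. By density and dominated convergence, the integral tends to $0$.

Thus $z|_\Sigma$ solves \eqref{OA} with a forcing that is uniformly small and tends to $0$. Gronwall's lemma on successive intervals of a fixed large length shows that $z(t)\to\mathcal A$.
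\end{proof}

\subsection{Partially locked states}
We work in the frame rotating at speed $\Omega$, so that $\omega$ is replaced by $w=\omega-\Omega$ in \eqref{OA}. For $\mu>0$ define on $\C_+$
\[
\kappa=\sqrt{\mu^2-w^2}\sim-iw\ \ (w\to\infty),\qquad z_0=\frac{\kappa+iw}\mu=\frac{\mu}{\kappa-iw}.
\]
Both functions continue holomorphically across the real points with $|w|>\mu$. On $\C_+$,
\begin{equation}\label{kap}
|z_0|<1,\qquad z_0+z_0^{-1}=2\kappa/\mu,\qquad \Re\kappa\ge\Im\omega .
\end{equation}
The function $z_0$ is an equilibrium, with $q=\mu/2$, provided that
\begin{equation}\label{PLS}
\sigma[z_0]=c\mu/2 .
\end{equation}
The linearized equation is $\dot Z=-\kappa Z+Q-z_0^2\bar Q$ with $Q=\sigma[Z]/c$. Put
\[
B(\lambda)=\sigma\Big[\frac{z_0^2}{\lambda+\kappa}\Big],\qquad
C(\lambda)=\sigma\Big[\frac{z_0/\mu}{\lambda+\kappa}\Big].
\]
By \eqref{kap} and \eqref{PLS}, $c-\sigma[(\lambda+\kappa)^{-1}]=B+2\lambda C$. Hence a mode with $Q=ue^{\lambda t}+\bar ve^{\bar\lambda t}$ corresponds to a null vector $(u,v)^T$ of
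\[
\sM(\lambda)=\begin{pmatrix}B+2\lambda C&B\\ \tilde B&\tilde B+2\lambda\tilde C\end{pmatrix}.
\]
Its determinant is
\[
\det\sM=2\lambda E,\qquad E:=B\tilde C+\tilde BC+2\lambda C\tilde C=\tilde E .
\]
The complexified linearization is a rank-two perturbation of a multiplication operator with spectrum in $\{\Re\lambda<0\}$. By the Weinstein--Aronszajn formula \cite[Section IV.6]{Ka}, its spectrum near and in $\{\Re\lambda\ge0\}$ consists of the zeros of $\det\sM$, counted with algebraic multiplicity. The factor $\lambda$ comes from rotation invariance.

\section{Oscillatory Instability}\label{S3}

Given $\mu$ and distinct $\nu_1,\dots,\nu_n>0$, set
\[
\xi_j=\sqrt{\mu^2+\nu_j^2},\qquad \eta_j=\frac{\xi_j-\nu_j}\mu\in(0,1),\qquad x_j^\pm=\Omega\pm\xi_j .
\]
The oscillators with frequency $x_j^\pm$ drift at speed $\pm\nu_j$. We have
\begin{equation}\label{res}
\kappa(x_j^\pm)=\mp i\nu_j,\qquad z_0(x_j^\pm)=\pm i\eta_j,\qquad 1/\kappa'(x_j^\pm)=i\nu_j/\xi_j .
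\end{equation}
We always take $\xi_j+\mu<|\Omega|$ and $5\nu_j<|\Omega|$. Then $|\Im\kappa|>|\Omega|$ on the vertical lines through the mirror points $-x_j^\pm$.

\begin{Def}
A \emph{critical family} is a family of admissible measures satisfying \eqref{PLS}, affine in a parameter $Y$ near some $Y^*\in\R^{2n}$, such that at $Y=Y^*$:
\begin{enumerate}
\item[(C1)] the zeros of $E$ in $\{\Re\lambda\ge0\}$ are the points $\pm i\nu_j$, and they are simple;
\item[(C2)] the map $Y\mapsto(E(i\nu_j))_j\in\C^n$ has invertible derivative;
\item[(C3)] at each $\lambda=i\nu_j$ we have $C\ne0$, $\tilde C\neq0$ and $B\ne i\eta_j\mu C$.
\end{enumerate}
\end{Def}

By (C1) and (C2), the eigenvalues $\lambda_j(Y)$ near $i\nu_j$ are local coordinates on the parameter space.

\begin{Prop}\label{P-Hopf}
Let $\vartheta_1,\dots,\vartheta_n>0$ be distinct. For all small $\mu$ there is a critical family with $\nu_j=\mu^{5/2}\vartheta_j$. As $\mu\to0$, its densities tend to that of Lemma \ref{L-base} in $L^1\cap L^\infty$.
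\end{Prop}

\begin{proof}
Write $G'$ and $G''$ for the derivatives at $\Omega$ given by Lemma \ref{L-base}. We first fix $\mu$, and then let the width of the steps tend to $0$.

\smallskip\noindent$\bullet$ \textit{Step 1: a stable state.}
We have $2z_0/\mu=i/w+O(\mu^2)$ locally uniformly on $\C_+$. So for small $\mu$, the function $2z_0/\mu$ has different moduli at $\Omega+i$ and $-\Omega+i$, and the real-linear map
\[
e\mapsto(e\delta_{\Omega+i})^s[2z_0/\mu]
\]
has a uniformly bounded inverse on $\C$. Adding such a measure with $e=O(\mu^2)$, we obtain \eqref{PLS}. For later use, let $\rho^\circ=\rho^s+(e\delta_{\Omega+i})^s$, where $e$ is chosen so that $\rho^\circ[z_0]=0$. Then $|e|\le C_\mu\|\rho\|$, and adding $\rho^\circ$ preserves \eqref{PLS}.

As $\mu\to0$, the functions $C$ and $B/\mu^2$ converge uniformly near $\lambda=0$, and
\begin{equation}\label{lim}
C(0)\to\tfrac i2G',\qquad \mu^{-2}B(0)\to-\tfrac18G'' .
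\end{equation}
Consequently
\[
\mu^{-2}E(0)\to e_0:=-\tfrac18\Im(G''\overline{G'})>0,\qquad E'(0)\to\tfrac12|G'|^2>0 .
\]
On a half-plane slightly larger than $\{\Re\lambda\ge0\}$, the function $\det\sM$ converges uniformly to $D\tilde D$, where $D(\lambda)=c-G(\Omega-i\lambda)$. By Lemma \ref{L-base}, the only zero of $D\tilde D$ in $\{\Re\lambda\geq0\}$ is a double zero at $0$. Also $D\tilde D\to|c|^2$ at infinity. Thus $E$ has exactly one zero near $0$, and this zero is real and negative. For small $\mu$ we conclude that $E\ne0$ on $\{\Re\lambda\ge0\}$, and that
\begin{equation}\label{far}
|\det\sM|\ge m_0>0\qquad\text{for }\Re\lambda\ge0,\ |\lambda|\ge|\Omega|/2,
\end{equation}
with $m_0$ independent of $\mu$.

\smallskip\noindent$\bullet$ \textit{Step 2: the heights of the steps.}
With the functions of Step 1 evaluated at $i\nu_j$, define
\begin{align*}
\mathcal P_j(\chi;Y)={}&E-\vs\chi Y_j^+\big(\tilde B+i(\xi_j+\nu_j)\tilde C\big)\\
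&+\vs\chi Y_j^-\big(B+i(\xi_j+\nu_j)C\big)-2i\xi_j\chi^2Y_j^+Y_j^- .
\end{align*}
Put $Y=\mu t$. Since $\nu_j=o(\mu^2)$, \eqref{lim} gives the convergence of polynomials
\[
\mu^{-2}\mathcal P_j(\chi;\mu t)\to e_0-\tfrac12\vs\chi\big(t_j^+\overline{G'}+t_j^-G'\big).
\]
Now $\vs\Re G'=\pi|g'(\Omega)|>0$. At the \emph{positive} values $t_j^\pm=e_0/(\pi|g'(\Omega)|)$, the limit equals $e_0(1-\chi)$. At $\chi=1$, its derivative in $(t_j^+,t_j^-)$ is invertible because $\Re G'$ and $\Im G'$ are nonzero.

For small $\mu$, the implicit function theorem therefore gives a nondegenerate solution $Y^0$ of the system $\mathcal P_j(1;Y)=0$, $1\le j\le n$. Its entries are positive and $O(\mu)$. Moreover $\chi=1$ is a simple root of $\mathcal P_j(\cdot\,;Y^0)$ and is its only root in $|\chi|\le2$. For $Y$ near $Y^0$ set
\[
y_j^\pm=\frac{\mu\xi_j}{\eta_j\nu_j}Y_j^\pm=O(\mu^{1/2}).
\]

\smallskip\noindent$\bullet$ \textit{Step 3: insertion of the steps.}
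Let $\delta=e^{-L}$ with $L\to\infty$, and add to $\sigma$ the measure $\rho^\circ$, where
\[
\rho=\sum_{j,\pm}\frac{i\vs y_j^\pm}L\int_\delta^1\delta_{x_j^\pm+is}\,ds .
\]
Then $\|\rho\|=O(1/L)$ and
\[
g_\rho(x)=\sum_{j,\pm}\frac{\vs y_j^\pm}{\pi L}
\Big(\arctan\frac{x-x_j^\pm}\delta-\arctan(x-x_j^\pm)\Big).
\]
As $y_j^\pm>0$, we have $\vs g_\rho'\ge-O(1/L)$, and Lemma \ref{L-adm} applies. Denote the new characteristic function by $E_L$.

On $\{\Re\lambda\ge0\}$, \eqref{kap} shows that $\sigma[(\lambda+\kappa)^{-1}]$ and $B$ change by at most
\[
2\sum_{j,\pm}\frac{y_j^\pm}L\int_\delta^1\frac{ds}s+o(1)=O(\mu^{1/2})+o(1).
\]
Fix $\mu$ so small that \eqref{far} then excludes zeros with $|\lambda|\ge|\Omega|/2$.

For $|\lambda|\le|\Omega|/2$, the mirror segments and the correcting masses contribute $O(1/L)$. On the segment over $x_j^\pm$, the denominator $\lambda+\kappa$ can approach $0$ only as $s\to0$ and $\lambda\to\pm i\nu_j$. Hence, outside any fixed small discs around the points $\pm i\nu_j$, we have $E_L\to E$ uniformly, and there are no zeros for large $L$.

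\smallskip\noindent$\bullet$ \textit{Step 4: the zeros near $i\nu_j$.}
Let $x=x_j^\pm$, and let $F$ be $z_0/\mu$ or $z_0^2$. Use $\kappa$ as the variable of integration near $x$ and subtract the value of the numerator at $\kappa=-\lambda$. For $\lambda$ near $\pm i\nu_j$ with $\Re\lambda\ge0$, this gives
\[
\int_{x+i\delta}^{x+i}\frac{F\,d\omega}{\lambda+\kappa}
=F_*(\lambda)\log\frac1{\lambda+\kappa(x+i\delta)}+R_\delta(\lambda).
\]
Here $F_*$ and $R_\delta$ are holomorphic on a fixed disc, $R_\delta$ is bounded uniformly in $\delta$, and $F_*(\pm i\nu_j)=F(x)/\kappa'(x)$. Set
\[
\kappa_\delta=\kappa(x_j^++i\delta)=\overline{\kappa(x_j^-+i\delta)},\qquad
\chi_j(\lambda)=\frac1L\log\frac1{\lambda+\kappa_\delta}.
\]
Near $i\nu_j$, the segment over $x_j^+$ acts on $B$ and $C$, and the one over $x_j^-$ acts on $\tilde B$ and $\tilde C$. By \eqref{res}, the increments at $i\nu_j$ are, up to $O(1/L)$,
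\begin{equation}\label{incr}
\Delta C=-\vs Y_j^+\chi_j,\quad \Delta\tilde C=\vs Y_j^-\chi_j,\quad
\Delta B=i\eta_j\mu\Delta C,\quad\Delta\tilde B=i\eta_j\mu\Delta\tilde C .
\end{equation}
It follows that $E_L(\lambda)=\Pi_L(\lambda,\chi_j(\lambda))$, where $\Pi_L$ is a quadratic polynomial in $\chi$. Its coefficients are holomorphic on a fixed disc $D_j$ around $i\nu_j$ and converge uniformly as $L\to\infty$. Inserting \eqref{incr} into $E$ and using $\eta_j\mu=\xi_j-\nu_j$, we find that the limit at $\lambda=i\nu_j$ is $\mathcal P_j(\chi;Y)$.

Since $i\nu_j+\kappa_\delta\sim\xi_j\delta/\nu_j$, we have $\chi_j(i\nu_j)\to1$. Thus $E_L(i\nu_j)\to\mathcal P_j(1;Y)$ as polynomials in $Y$. For large $L$ there is consequently a point $Y^*$, tending to $Y^0$, at which all $E_L(i\nu_j)$ vanish and (C2) holds.

Take $Y=Y^*$ and shrink $D_j$ independently of $L$. Then $\Pi_L(\lambda,\cdot)$ has a single root $\chi^*(\lambda)$ in $|\chi|\le3/2$. It is simple, satisfies $|\chi^*-1|\le1/2$, and has a derivative bounded uniformly in $L$. On the half-disc $D_j\cap\{\Re\lambda\ge0\}$ we have $\delta\le|\lambda+\kappa_\delta|\le1$, so $|\chi_j|\le3/2$. The zeros of $E_L$ there are thus solutions of
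\[
\lambda+\kappa_\delta=e^{-L\chi^*(\lambda)} .
\]
The right-hand side has Lipschitz constant $O(Le^{-L/2})$, so $i\nu_j$ is the only zero. It is simple because $|\chi_j'(i\nu_j)|\to\infty$. Since $E_L=\tilde E_L$, this proves (C1).

Finally, \eqref{lim}, \eqref{incr} and $Y^*=O(\mu)$ show that $C$ and $\tilde C$ stay close to $\frac i2G'$ and its conjugate, while $B=O(\mu^2)$. This gives (C3).
\end{proof}

\section{The Normal Form}\label{S4}

We use critical families in two cases:
\begin{itemize}
\item[(A)] the $\vartheta_j$ are rationally independent;
\item[(B)] $n=3$ and $\vartheta=(5,4,20)$.
\end{itemize}
The vector field in \eqref{OA} is polynomial on $X$ and commutes with $z\mapsto e^{i\psi}z$. We apply the center manifold and normal form theorems \cite[Chapters 2--3]{HI} on the slice $q>0$. Near the circle $\{e^{i\psi}z_0\}$, and for $Y$ near $Y^*$, they give an exponentially attracting, locally invariant manifold
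\[
z=e^{i\psi}Z(a),\qquad a\in\C^n,
\]
of any prescribed finite smoothness. Through degree five, the equations for $\dot a_j$ and $\dot\psi$ contain only monomials in $a,\bar a$ of frequency $\nu_j$ and $0$, respectively.

In case (B), the integer relations among the $\vartheta_j$ are the vectors $(4k,5l,-k-l)$. So in both cases
\begin{equation}\label{NF}
\dot a_j=a_j\Big(\lambda_j+\sum_lb_{jl}|a_l|^2\Big)+O(|a|^4).
\end{equation}
In case (B), let $d_1$ and $d_2$ be the coefficients of $a_1^4$ and $a_2^5$ in $\dot a_3$.

\begin{Lem}\label{L-tune}
A critical family can be replaced by another, with the same $\mu$ and $\nu_j$ and arbitrarily close densities, such that at $Y^*$:
\begin{enumerate}
\item the $b_{jj}$ are arbitrarily close to any prescribed complex numbers;
\item the $b_{jl}$ with $j\ne l$ are arbitrarily close to their original values;
\item $d_1d_2\ne0$ in case {\rm(B)}.
\end{enumerate}
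\end{Lem}

\begin{proof}
$\bullet$ \textit{Step 1: formulas for the coefficients.}
Expand $Z=z_0+\sum Z_mm$ and $\sigma[Z]/c=\mu/2+\sum Q_mm$ in monomials $m$, of frequency $\nu_m$. Let $(u_j,v_j)^T$ be a null vector of $\sM(i\nu_j)$. We normalize by $Q_{a_j}=u_j$ and $Q_{\bar a_j}=\bar v_j$, so that
\[
Z_{a_j}=\frac{u_j-v_jz_0^2}{i\nu_j+\kappa},\qquad
Z_{\bar a_j}=\frac{\bar v_j-\bar u_jz_0^2}{-i\nu_j+\kappa}.
\]
We need only the monomials $a_j|a_l|^2$, $a_1^4$, $a_2^5$ (the last two in case (B)), their divisors, and their conjugates. For these, invariance of the manifold reads
\[
(i\nu_m+\kappa)Z_m=Q_m-z_0^2\overline{Q_{\bar m}}+S_m-T_m .
\]
The term $S_m$ is a polynomial in $z_0$ and the $Z_{m'}$ for proper divisors $m'$ of $m$. Its coefficients are scalars determined at lower order. The term $T_m$ vanishes unless $m$ is resonant:
\begin{itemize}
\item if $m=|a_l|^2$, then $T_m=i\psi_lz_0$, where $\psi_l\in\R$ is the coefficient of $m$ in $\dot\psi$;
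\item if $\nu_m=\nu_j$, then $T_m=bZ_{a_j}$ and $T_{\bar m}=\bar bZ_{\bar a_j}$, where $b$ is the coefficient of $m$ in $\dot a_j$.
\end{itemize}
Put $R_m=S_m/(i\nu_m+\kappa)$ and $V_m=(\sigma[R_m],\overline{\sigma[R_{\bar m}]})^T$. Dividing by $i\nu_m+\kappa$ and applying $\sigma$ gives three cases.

For nonresonant $m$ we get $\sM(i\nu_m)(Q_m,\overline{Q_{\bar m}})^T=V_m$, and the matrix is invertible by (C1).

For $m=|a_l|^2$ we normalize $Q_m$ to be real and get $2B(0)Q_m+i\mu C(0)\psi_l=\sigma[R_m]$. This is uniquely solvable because $2\Re(B(0)\overline{C(0)})=E(0)\ne0$.

For $\nu_m=\nu_j$, with a left null vector $\ell=(\ell_1,\ell_2)$ of $\sM(i\nu_j)$, we get
\begin{equation}\label{coef}
b=\frac{\ell V_m}{\ell\,\sM'(i\nu_j)(u_j,v_j)^T}.
\end{equation}
The denominator is nonzero because the zero of $\det\sM$ is simple. Also $\ell_1\ne0$, because the second row of $\sM(i\nu_j)$ is nonzero by (C3).

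\smallskip\noindent$\bullet$ \textit{Step 2: poles at $x_j^+$.}
Each $R_m$ is regular at the mirror points and meromorphic near $x_j^+$. By induction, the order of its pole at $x_j^+$ is at most the degree of $m$ in $a_j$, plus one if $\nu_m=\nu_j$. Among monomials of degree at most three occurring in the $b_{il}$, order three is therefore possible only for $m=a_j|a_j|^2$.

We compute the leading terms at $x_j^+$, dropping the index $j$. The numerator of $Z_a$ equals $A=u+\eta^2v$ there. If $A=0$, the first row of $\sM(i\nu)$ and the identity $1-\eta^2=2\nu\eta/\mu$ give $B=i\eta\mu C$. So $A\neq0$ by (C3).

Put $U=\mu Z_{\bar a}+2z_0\bar u$. Expanding $-\bar qz^2$ and using $\kappa=-i\nu$ at $x^+$, we find to leading order
\[
Z_{a^2}\sim\frac{\mu}{2\kappa}Z_a^2,\qquad Z_{|a|^2}=-\frac U\kappa Z_a+O(1),
\]
\[
S_{a|a|^2}=\Big(-\bar u+\frac{\mu U}{2\kappa}\Big)Z_a^2+O(Z_a).
\]
At $x^+$ we have $Z_{\bar a}=(\bar v-\bar uz_0^2)/(2\kappa)$. By \eqref{kap}, the last bracket then equals
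\[
\frac{\mu^2}{4\kappa^2}\big(\bar v-\bar uz_0^{-2}\big)=-\frac{\mu^2\bar A}{4\nu^2\eta^2}\ne0 .
\]
So $R_{a|a|^2}$ has a pole of order exactly three.

For pure powers, the leading terms satisfy
\[
(k-1)i\nu Z_{a^k}\sim-\frac\mu2\sum_{0<l<k}Z_{a^l}Z_{a^{k-l}},
\qquad\text{so}\qquad Z_{a^k}\sim\Big(\frac{i\mu}{2\nu}\Big)^{k-1}Z_a^k .
\]
In case (B), $R_{a_1^4}$ thus has a pole of order exactly four at $x_1^+$, and $R_{a_2^5}$ one of order exactly five at $x_2^+$.

\smallskip\noindent$\bullet$ \textit{Step 3: perturbation.}
Add $(eh^k\delta_{x_j^++ih})^\circ$ to the family, with $k\ge3$ and $e\in\C$ fixed and $h\to0$. Lemma \ref{L-adm} applies. By \eqref{kap}, $B$ and $C$ change by $O(h^{k-1})$ on $\{\Re\lambda\ge0\}$, and their derivatives by $O(h^{k-2})$.

By (C2), we can move $Y^*$ by $o(1)$ to restore all the equations $E(i\nu_l)=0$. The new $E$ is $C^1$-close to the old one on compact subsets of the closed half-plane. So it is injective on small half-discs around $\pm i\nu_l$, and has no zeros elsewhere in these compact sets. Large $\lambda$ are excluded because $\det\sM\to|c|^2$ uniformly. The new family is therefore critical, and we choose its null vectors close to the old ones.

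The added measure contributes $eh^kR_m(x_j^++ih)+o(1)$ to $\sigma[R_m]$. This tends to $0$ if the pole has order less than $k$. It tends to a nonzero constant times $e$ if the order is exactly $k$. By induction on the degree, all scalars entering the formulas of Step 1 converge until a pole of order $k$ is met.

For $k=3$, \eqref{coef} now shows that $b_{jj}$ changes by a nonzero constant times $e$, up to $o(1)$. All other $b_{il}$ change by $o(1)$. Doing this successively for $j=1,\dots,n$ proves (1) and (2).

In case (B), we next use $(j,k)=(1,4)$ to make $d_1\ne0$, and then $(j,k)=(2,5)$ to make $d_2\ne0$. Each of these steps changes the coefficients already adjusted by $o(1)$.
\end{proof}

\section{Emergent Dynamics: Invariant Tori}\label{S5}

\begin{Thm}\label{T-tori}
Let $n\ge1$, and let $\vartheta_1,\dots,\vartheta_n>0$ be rationally independent. There are an $\varepsilon$-approximation $g$ and a coupling $K>0$ such that \eqref{OA} has an exponentially attracting invariant $(n+1)$-torus.

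Moreover, there are constants $R,\nu,\beta_1,\dots,\beta_n>0$ and a nonempty $L^1$-open set of initial densities with marginal $g$ with the following property. For each of the corresponding solutions of \eqref{KS}, there are $C^1$ functions $\varphi_j$ such that
\[
\limsup_{t\to\infty}\Big||r(t)|-R-\sum_{j=1}^n\beta_j\cos\varphi_j(t)\Big|\le\varepsilon\min_j\beta_j,
\qquad\limsup_{t\to\infty}|\dot\varphi_j-\nu\vartheta_j|\le\varepsilon\nu,
\]
and $|r(t)|$ does not converge.
\end{Thm}

\begin{proof}
By Proposition \ref{P-Hopf} and Lemma \ref{L-tune}, we can choose a critical family for which $(\Re b_{jl})$ has negative diagonal and is strictly diagonally dominant. Its eigenvalues then have negative real parts. For small $s>0$, choose $Y$ so that $\lambda_j=i\nu_j-s\sum_l\Re b_{jl}$, with the $b_{jl}$ evaluated at $Y^*$. In the variables $a_j=\sqrt{sJ_j}\,e^{i\varphi_j}$, \eqref{NF} becomes
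\begin{align*}
\dot J_j&=2sJ_j\sum_l\Re b_{jl}\,(J_l-1)+O(s^{3/2}),\\
\dot\varphi_j&=\nu_j+s\sum_l\Im b_{jl}\,J_l+O(s^{3/2}),
\end{align*}
with errors measured in $C^1$.

The truncated equation for $J$ has the hyperbolic sink $(1,\dots,1)$. By the invariant torus theorem for such systems \cite[Chapter 12]{CH}, for small $s$ there is an exponentially attracting invariant $n$-torus on which $J_j=1+O(\sqrt s)$. Together with the angle $\psi$, it gives the required torus. This lies in the open unit ball of $X$, since it is close to the circle through $z_0$.

On the torus,
\[
|q|=\frac\mu2+\sum_j\Re\big((u_j+v_j)a_j\big)+O(s).
\]
If $u_j+v_j=0$, the first row of $\sM(i\nu_j)$ gives $C(i\nu_j)u_j=0$, which contradicts (C3). So we can take $R=|c|\mu/2$, $\beta_j=|c||u_j+v_j|\sqrt s$ and $\nu=\mu^{5/2}$, after shifting each $\varphi_j$ by a constant.

Extend the $\varphi_j$ to smooth rotation-invariant functions near the torus and apply Lemma \ref{L-red}(2). Both inequalities follow, with $O(\sqrt s)$ in place of $\varepsilon$. To see that $|r|$ does not converge, average over late time intervals of a fixed large length, with $s$ small. The average of $(|r|-R)\cos\varphi_1$ is close to $\beta_1/2$, whereas that of $\cos\varphi_1$ is close to $0$, and $|r|-R=O(\beta_1)$.

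Finally, we divide $g$ and $c$ by $\int g$, which is arbitrarily close to $1$.
\end{proof}

\section{Emergent Dynamics: Chaos}\label{S6}

We first isolate a forced planar system.

\begin{Lem}\label{L-Mel}
For each $c_0\in\R$ there are $\varpi>100|c_0|$ and $\gamma>0$ such that the system
\begin{equation}\label{model}
W'=i(|W|^2-7)W+6i+\gamma e^{i\tau},\qquad\tau'=\varpi+c_0|W|^2
\end{equation}
has a horseshoe for an iterate of the return map to $\tau\in2\pi\mathbb Z$, with orbits in $|W|<6$.
\end{Lem}

\begin{proof}
For $\gamma=0$ we have $W'=i\partial_{\bar W}H$, where $H=\frac12|W|^4-7|W|^2+12\Re W$. The critical points are $1$, $2$ and $-3$. The point $2$ is a saddle, and it is the only critical point on the compact level set $\{H=4\}\subset\{|W|<5\}$. So it has a homoclinic orbit $W_h$.

With $\tau$ as time, \eqref{model} is a periodic perturbation of a planar system with first integral $H$. Its Melnikov function is
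\[
\tau_0\mapsto2\Re\Big(ie^{i\tau_0}\int_\R\overline{W_h'(t)}\,
e^{ic_0\int_0^t|W_h|^2}e^{i\varpi t}\,dt\Big).
\]
The integral is the Fourier transform of a nonzero, exponentially decaying function. It is thus analytic in $\varpi$, and nonzero for some $\varpi>100|c_0|$. The Melnikov function then has simple zeros. For small $\gamma$, the Melnikov and Smale--Birkhoff theorems \cite[Sections 4.5 and 5.3]{GH} give the horseshoe.
\end{proof}

\begin{Thm}\label{T-chaos}
There are an $\varepsilon$-approximation $g$ and a coupling $K>0$ such that \eqref{OA} has a compact invariant set on which the flow modulo rotations has positive topological entropy. Each orbit in this set gives a measure-valued solution of \eqref{KS} with marginal $g$ and order parameter $\sigma[z]$.
\end{Thm}

\begin{proof}
$\bullet$ \textit{Step 1: choice of the density.}
Take a critical family in case (B). Set $c_0=\Im(5b_{23}-4b_{13})$, and take $\varpi$ and $\gamma$ from Lemma \ref{L-Mel}. Let $\Lambda$ be large. By Lemma \ref{L-tune}, we can arrange that $d_1d_2\ne0$, that the off-diagonal coefficients move by at most $1/\Lambda$, and that
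\[
|b_{11}+\Lambda|\le1,\qquad|b_{22}+\Lambda|\le1,\qquad|b_{33}-i-4i\Im b_{13}|\le1/\Lambda .
\]
Write $I=(|a_j|^2)_j$. Listing the resonant monomials of degree at most five gives
\begin{align*}
\dot a_1&=a_1(\lambda_1+P_1(I))+O(|a_3||a_1|^3+|a|^6),\\
\dot a_2&=a_2(\lambda_2+P_2(I))+O(|a_3||a_2|^4+|a|^6),\\
\dot a_3&=a_3(\lambda_3+P_3(I))+d_1a_1^4+d_2a_2^5+O(|a|^6),
\end{align*}
where $P_j(I)=\sum_lb_{jl}I_l+O(|I|^2)$ is a polynomial.

\smallskip\noindent$\bullet$ \textit{Step 2: scaling.}
Define $\varrho_1,\varrho_2>0$ by $|d_1|\varrho_1^4=6$ and $|d_2|\varrho_2^5=\gamma$. For small $s>0$, put $I^0=(s^{30}\varrho_1^2,s^{24}\varrho_2^2,0)$. By the implicit function theorem, choose $Y$ so that
\[
\big(\lambda_j+P_j(I^0)\big)_{j=1,2,3}=i\big(\nu_1,\ \nu_2+s^{40}\varpi/5,\ \nu_3-7s^{40}\big).
\]
With $\varphi_j=\arg a_j$ and real constants $\gamma_1,\gamma_2$, introduce
\[
I_j=I_j^0+s^{40}J_j\ \ (j=1,2),\qquad a_3=s^{20}e^{i(4\varphi_1+\gamma_1)}W,\qquad
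\tau=5\varphi_2-4\varphi_1+\gamma_2 .
\]
For bounded $J$ and $|W|\le10$, the remainders in $\dot a_1/a_1$ and $\dot a_2/a_2$ are $O(s^{50})$, and the remainder in $\dot a_3$ is $O(s^{72})$. Hence, as $s\to0$,
\[
\dot J_j=2I_j\big(\Re b_{j1}J_1+\Re b_{j2}J_2+\Re b_{j3}|W|^2+o(1)\big),\qquad j=1,2 .
\]
There is therefore a constant $C_1$, independent of $\Lambda$, such that for small $s$ the square $|J_1|,|J_2|\le C_1/\Lambda$ is forward invariant as long as $|W|\le10$.

Choose $\gamma_1,\gamma_2$ so that $d_1\varrho_1^4e^{-i\gamma_1}=6i$ and $d_2\varrho_2^5e^{-i(\gamma_1+\gamma_2)}=\gamma$. Recall that $\nu_3=4\nu_1=5\nu_2$. In the time $s^{40}t$, and with $J$ in the square, $(W,\tau)$ then solves \eqref{model} up to a uniform error $O(1/\Lambda)+o(1)$.

\smallskip\noindent$\bullet$ \textit{Step 3: persistence.}
The horseshoe of Lemma \ref{L-Mel} provides disjoint rectangles $N_0,N_1$ and an iterate of the return map that stretches each of them strictly across both. This property survives uniformly small errors.

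Fix $\Lambda$ large and then $s$ small. Consider any curve in the section $\tau\in2\pi\mathbb Z$, with $J$ in the square, whose $W$-projection crosses $N_0$ or $N_1$. It contains two subcurves whose images under the iterate have $W$-projections crossing $N_0$ and $N_1$, respectively. These images again have $J$ in the square, and the remaining angle is unconstrained. By compactness, every itinerary in $\{0,1\}^{\mathbb N}$ is followed by a forward orbit.

The return times are bounded, so the closure of the union of these orbits is a compact forward invariant set of positive entropy. Its maximal invariant subset has the same entropy. We saturate this subset by rotations, apply Lemma \ref{L-red}(1), and normalize $g$ and $c$.
\end{proof}

\section{Conclusion}

Unimodality of the frequency density does not ensure convergence of $|r|$ in the mean-field Kuramoto--Sakaguchi model, and it does not exclude chaos. The densities for which these phenomena occur are dense in the unimodal class. For each $\alpha\ne0$, they are also dense in the even unimodal class. In particular, a global convergence theorem for the Gaussian or Lorentzian law cannot extend to all unimodal densities in an $L^1\cap L^\infty$ neighborhood of that law.

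Our densities have fine structure, the oscillations are small, and the chaotic set is not claimed to be attracting. The construction needs a state locked on a flank of $g$. For an even unimodal density with $\alpha=0$, the condition $\arg G(\Omega)=0$ forces $\Omega=0$, so the method says nothing about that case.

\appendix
\section{Proof of Lemma \ref{L-base}}\label{App}

\noindent$\bullet$ \textit{Step 1: approximation.}
Approximate $g_0$ by a smooth, compactly supported unimodal function that is constant near $0$, and add a small positive multiple of $(1+x^2)^{-1}$. The derivative of the result is $-xp(x)/(1+x^2)^2$, with $p$ positive and continuous on $\R\cup\{\infty\}$.

Approximate $p$ uniformly by a real trigonometric polynomial in $(x-i)/(x+i)$. Then subtract a small multiple of $x/(1+x^2)$ to restore the relation $\int xp\,(1+x^2)^{-2}dx=0$. Evenness can be kept in these steps. The new derivative has no residues at $\pm i$. So its primitive $g$ vanishing at infinity is rational, is $O(x^{-2})$, and is close to $g_0$.

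Let $G$ be $2\pi$ times the principal part of $g$ at $i$. Cauchy's formula on the circle $|\omega-i|=1/2$ represents $G$ by an admissible measure $\sigma$.

\smallskip\noindent$\bullet$ \textit{Step 2: choice of $\Omega$.}
We have $G(0)=\pi g(0)+i\,\mathrm{p.v.}\!\int g(x)\,dx/x$. If $g$ is even and $\alpha\ne0$, then $\arg G(0)\ne\alpha$. In the other cases we achieve this by adding to $g$, if necessary, a small multiple of $x^3/(1+x^2)^3$. This preserves admissibility.

On $\R$ we have $\Re G>0$, and $\arg G(x)\to\mp\pi/2$ as $x\to\pm\infty$. Hence $\arg G(\Omega)=\alpha$ for some $\Omega\ne0$.

\smallskip\noindent$\bullet$ \textit{Step 3: the derivatives.}
Add $(eh^k\delta_{\Omega+ih})^s$ with $h\to0$. Restore the value $G(\Omega)$ by adding $(e'\delta_{\Omega+i})^s$ with $e'=o(1)$. This is possible because $|i/(\omega-\Omega)|$ takes different values at $\Omega+i$ and $-\Omega+i$.

For $k=2$, the derivative $G'(\Omega)$ changes by $-ie+o(1)$. A small real $e$ therefore gives $\Im G'(\Omega)\ne0$. Next take $k=3$. Then $G'(\Omega)$ changes by $o(1)$ and $G''(\Omega)$ by $-2e+o(1)$, with $e\in\C$ arbitrary. This gives the required sign. Lemma \ref{L-adm} preserves admissibility in both steps.

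\smallskip\noindent$\bullet$ \textit{Step 4: injectivity.}
The function $\zeta G'(\zeta)$ is holomorphic on the closed lower half-plane and vanishes at infinity. On $\R$ its real part is $\pi xg'(x)$, which is negative for $x\ne0$. So $\Re(\zeta G'(\zeta))<0$ for $\Im\zeta\le0$, $\zeta\neq0$.

Thus $s\mapsto G(e^s)$ has a derivative with negative real part on the convex strip $-\pi\le\Im s\le0$. Integrating along segments shows that it is injective (the Noshiro--Warschawski argument). Finally, $G(0)\ne G(\Omega)$ because $g(0)>g(\Omega)$. \qed

\end{document}
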